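\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\l{\lambda}

\begin{document}
\title[Nonradial solutions for every $\a$]{Nonradial solutions of $-\Delta u=|x|^\a F(u)$ for every $\a>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u=|x|^{\a}F(u),\quad u>0\quad\hbox{in }\R^N,\qquad u\to0\quad\hbox{at infinity},
\]
with $\a>0$ and $N\ge3$. Nonradial solutions are known to bifurcate at the even values of $\a$. For a class of nonlinearities containing $u^p-u$, $1<p<\frac{N+2}{N-2}$, we show that they exist for every $\a>0$, and that there are infinitely many, with diverging energy, if $\a\ne2(N-3)$. For $\a>2$ we find a nonradial solution under Berestycki--Lions type conditions in the optimal range $p<\frac{N+2+2\a}{N-2}$. We also exhibit unbounded branches on which $\a$ is constant.

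{\bf Keywords:} semilinear elliptic equations, symmetry breaking, fixed point index.

{\bf AMS Subject Classifications:} 35B06, 35B32, 35J61.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{1}
\left\{\begin{array}{ll}
-\Delta u=|x|^{\a}F(u)&\hbox{ in }\R^N,\\
u>0&\hbox{ in }\R^N,\\
u(x)\to0&\hbox{ as }|x|\to\infty,
\end{array}\right.
\end{equation}
where $\a>0$, $N\ge3$, and $F\in C^1[0,\infty)$ always satisfies
\begin{equation}\label{F0}
F(0)=0,\qquad F'(0)<0.
\end{equation}
Comparison with $e^{-c|x|}$, for any $c>0$, shows that solutions and their gradients decay faster than any exponential. In particular all solutions belong to the Banach space
\[
X=\{u\in D^{1,2}(\R^N):\ e^{|x|}u\in L^\infty(\R^N)\}.
\]
Set
\[
\beta=1+\frac\a2,\qquad t=\frac{|x|^\beta}{\beta},\qquad n=\frac{N+\a}{\beta}=2+\frac{N-2}\beta\in(2,N).
\]
The radial solutions of \eqref{1} are the functions $V(t)$, where $V>0$ and
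\begin{equation}\label{ode}
-V''-\frac{n-1}tV'=F(V),\qquad V'(0)=0,\quad V(\infty)=0.
\end{equation}
Amadori and Gladiali \cite[Theorem 1.4]{AG} proved that, along a curve of nondegenerate solutions of \eqref{ode} with Morse index one, continua of nonradial solutions bifurcate at each even $\a$. Their theorem does not give a nonradial solution for any other $\a$. Indeed they expected that some of the continua are unbounded and stay at a fixed $\a$.

More is known for the pure power $F(u)=u^{p_\a}$, which does not satisfy \eqref{F0}, where
\[
p_\a=\frac{N+2+2\a}{N-2}=\frac{n+2}{n-2}.
\]
There the bifurcation at even $\a$ was found in \cite{GGN}. Jiang and Xiong obtained nonradial solutions for $\a$ near certain even integers (see the account in \cite{Le}), and Le \cite{Le} has recently obtained one for every $\a>2$, and a second one for $\a>6$ and $N$ even. In the ball, Gladiali and Grossi \cite{GG} find a nonradial solution for $F(u)=u^p$, $\a>2$ and $p$ close to $p_\a$. Here we reach all of $\a>0$ for problem \eqref{1}, and we obtain infinitely many solutions at a fixed $\a$.

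We first observe that the expectation of \cite{AG} is correct. Suppose that $\beta$ is an integer and that $P$ is a homogeneous polynomial of degree $\beta$ on $\R^N$ with
\begin{equation}\label{CM}
\Delta P=0,\qquad|\nabla P|^2=\beta^2|x|^\a.
\end{equation}
These are the Cartan--M\"unzner polynomials with equal multiplicities, see \cite[Chapter 3]{CR}. They exist for $\a=2$ and $N$ even, for $\a=4$ and $N=5,8,14,26$, for $\a=6$ and $N=6,10$, and for $\a=10$ and $N=8,14$.

\begin{proposition}\label{vert}
Let $P$ satisfy \eqref{CM} and let $V$ be any positive solution of \eqref{ode}. Then
\[
u_a(x)=V\Big(\sqrt{t^2-2aP(x)/\beta+a^2}\Big),\qquad a\in\R,
\]
is an unbounded continuous curve in $X$ of solutions of \eqref{1}, and $u_a$ is nonradial for $a\ne0$.
\end{proposition}

For $\a=2$ and $F(u)=u^{p_2}$ this family is in \cite{GGN}; see also the reduction in \cite{PS}.

To treat an arbitrary $\a$, let $G(u)=\int_0^uF$. For $p>1$ we shall assume either the Berestycki--Lions type conditions
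\begin{equation}\label{F1}
\limsup_{u\to\infty}\frac{|F(u)|}{u^p}<\infty,\qquad G(s)>0\ \hbox{ for some }s>0,
\end{equation}
or the stronger ones
\begin{equation}\label{F2}
\lim_{u\to\infty}\frac{F(u)}{u^p}\in(0,\infty),\qquad F\hbox{ has only one positive zero }\theta,\quad F'(\theta)>0.
\end{equation}
Let $m$ be the largest integer and $\ell$ the smallest integer such that $m<n<\ell$, and put
\[
\bar p_\a=\frac{\ell+2}{\ell-2},\qquad\hbox{so that}\qquad\frac{N+2}{N-2}\le\bar p_\a<p_\a.
\]
The following is our main result.

\begin{theorem}\label{main}
Let $N\ge3$ and assume \eqref{F0}.
\begin{enumerate}[(i)]
\item Let $\a>0$ and let \eqref{F2} hold with $1<p<\bar p_\a$. Then \eqref{1} has a nonradial solution in $X$. If $\a\neq2(N-3)$ it has infinitely many: for every large integer $k$ there is a nonradial solution $u_k$, invariant under the rotation by $2\pi/k$ in the $(x_1,x_2)$-plane, with
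\[
C^{-1}k^{n-m}\le\int_{\R^N}|\nabla u_k|^2\le Ck^{n-m}.
\]
\item Let $\a>2$ and let \eqref{F1} hold with $1<p<p_\a$. Then \eqref{1} has a nonradial, $O(N-1)\times O(1)$-invariant solution in $X$.
\end{enumerate}
\end{theorem}

Nothing is assumed on the uniqueness, nondegeneracy or Morse index of any solution. The hypotheses of \cite{AG} on the radial curve are replaced by explicit conditions on $F$. The bound on $p$ in (ii) is sharp. The theorem does not cover the strip $0<\a\le2$, $\bar p_\a\le p<p_\a$, and we do not claim that our solutions lie on the continua of \cite{AG}.

Part (i) is the principal novelty. The solutions are obtained by wrapping a periodic solution of $-\Delta v=F(v)$ in $\R^\ell$, of the kind discovered by Dancer \cite{D}, around a large product of spheres. To such a $v$ we attach an effective dimension $\nu(v)$, which goes from $m$ to $\ell$ as the period grows. The weight $|x|^\a$ balances the tension of the wrapped solution exactly when $\nu(v)=n$. The use of $k$ as a large parameter is due to Wei and Yan \cite{WY}. In their construction the bumps move apart as $k\to\infty$. Here the period stays bounded, and the limit profile is not known to be nondegenerate. We therefore use the fixed point index in cones of monotone functions, in the spirit of Dancer, and a truncation like that of del Pino and Felmer \cite{dPF}.

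Part (ii) combines the minimization of \cite{BL} with the cone of angularly monotone functions of \cite{BCNW,CM}. The use of this cone, and the way the threshold $\a=2$ arises, follow \cite{GG,Le}.

Section \ref{s2} contains examples. In Section \ref{s3} we prove Proposition \ref{vert} and study the periodic problem. The two parts of Theorem \ref{main} are proved in Sections \ref{s4} and \ref{s5}. Two lemmas on the autonomous equation are collected in the Appendix.

\section{Some applications}\label{s2}

\subsection{The case $F(u)=u^p-u$}
A radial solution exists if $1<p<p_\a$, see \cite[Section 2.1]{AG}. Conversely, testing \eqref{1} with $u$ and with $x\cdot\nabla u$ gives
\[
\Big(\frac12-\frac1{p_\a+1}\Big)\int|x|^\a u^2=\Big(\frac1{p+1}-\frac1{p_\a+1}\Big)\int|x|^\a u^{p+1},
\]
so there is no solution if $p\ge p_\a$. Since $p_2=\frac{N+6}{N-2}$, Theorem \ref{main} gives the exact range of $\a$ for all $p$ outside an interval of length $\frac4{N-2}$.

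\begin{corollary}
Let $F(u)=u^p-u$.
\begin{enumerate}[(i)]
\item If $1<p<\frac{N+2}{N-2}$, then \eqref{1} has a nonradial solution for every $\a>0$, and infinitely many noncongruent ones if $\a\ne2(N-3)$.
\item If $p\ge\frac{N+6}{N-2}$, then \eqref{1} has a nonradial solution if and only if $\a>\frac{(N-2)p-(N+2)}2$.
\item For the remaining $p>1$, it has a nonradial solution for every $\a>2$.
\end{enumerate}
\end{corollary}

The infinite multiplicity also reaches supercritical exponents. For instance $\bar p_\a=5$ when $\a>2(N-3)$, in every dimension.

\subsection{Other nonlinearities}
Since $\a$ is fixed in Theorem \ref{main}, $F$ may depend on it. Thus for $F(u)=u^{\frac{N+2+2\a-\e}{N-2}}-u$ with $0<\e<4$, considered in \cite{AG}, there is a nonradial solution for every $\a>2$. Conditions \eqref{F0} and \eqref{F2} hold for
\[
F(u)=u^p+\sum_{1<q<p}c_qu^q-cu\qquad\hbox{and}\qquad F(u)=\frac{u^r}{1+u^{r-p}}-cu,
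\]
where the sum is finite, $c_q\ge0$, $c>0$ and $r>p>1$, because $F(u)/u$ has positive derivative.

\section{Radial and periodic solutions}\label{s3}

\begin{proof}[Proof of Proposition \ref{vert}]
Let $\psi=t^2-2aP/\beta+a^2$. By \eqref{CM} and Euler's identity,
\[
|\nabla\psi|^2=4|x|^\a\psi,\qquad\Delta\psi=2n|x|^\a.
\]
In particular $\psi\ge0$. The function $\Psi(s)=V(\sqrt s)$ is in $C^1[0,\infty)$, solves $4s\Psi''+2n\Psi'=-F(\Psi)$, and $s\Psi''\to0$ as $s\to0$. Hence $u_a=\Psi(\psi)$ is a $C^2$ solution of the equation.

At the extrema of $P$ on a sphere $\nabla P$ is radial, and $P$ has mean zero, so the extreme values are $\pm|x|^\beta$. Thus on each sphere $\sqrt\psi$ covers the interval $[\,|t-|a||,\,t+|a|\,]$. Since $V$ is not constant, $u_a$ is nonradial for $a\neq0$, and $\|e^{|x|}u_a\|_\infty\ge V(0)\exp((\beta|a|)^{1/\beta})$. Finally $V$ and $V'$ decay exponentially and $\beta>1$, so $a\mapsto u_a$ is continuous in $X$.
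\end{proof}

From now on, until the last paragraph of Section \ref{s4}, we assume \eqref{F2} with $p<\bar p_\a$, and $\a\ne2(N-3)$, that is $n\ne3$. Put $j=\ell-m$. If $n$ is not an integer, then $j=1$ and $m\ge2$. Otherwise $j=2$ and $m\ge3$. In both cases $m\ge j+1$, and this is our only use of $n\ne3$.

Extend $F$ by $F(u)=F'(0)u$ for $u<0$, and fix $c_0,\eta>0$ with $F'\le-c_0$ on $(-\infty,\eta]$. Let $\T=\R/2\pi\mathbb Z$ and $M=\R^m\times\T^j$, with points $(y,z)$. For $\l>0$ write $\nabla_\l=(\nabla_y,\l\nabla_z)$ and $\Delta_\l=\Delta_y+\l^2\Delta_z$. We call a function \emph{ordered} if it is nonnegative, radial and nonincreasing in $|y|$, even in each $z_i$ and nonincreasing for $z_i\in[0,\pi]$, and symmetric in $z_1,z_2$ when $j=2$. Let $\cP_\l$ be the set of nonzero ordered solutions of
\[
-\Delta_\l v=F(v)\quad\hbox{in }M,\qquad v\to0\quad\hbox{as }|y|\to\infty.
\]
They satisfy $v(0)\ge\theta$ and decay exponentially, together with two derivatives. Testing with $y_iv_{y_i}$ gives
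\begin{equation}\label{E}
\int_Mv_{y_i}^2=E(v):=\int_M\frac12|\nabla_\l v|^2-G(v),\qquad i=1,\dots,m.
\end{equation}
So $E(v)>0$, and we define the effective dimension
\begin{equation}\label{nu}
\nu(v)=\frac1{E(v)}\int_M|\nabla_\l v|^2=m+\frac{\l^2}{E(v)}\int_M|\nabla_zv|^2.
\end{equation}
A solution is \emph{stable} in an open set $D$ if $\int|\nabla_\l\varphi|^2-F'(v)\varphi^2\ge0$ for all $\varphi\in C_c^\infty(D)$. We recall Picone's inequality: if $c$ is bounded, $\psi>0$ and $-\Delta_\l\psi\ge c\psi$ in $D$, then
\begin{equation}\label{pic}
\int_D|\nabla_\l\varphi|^2-c\varphi^2\ge\int_D\psi^2|\nabla_\l(\varphi/\psi)|^2,\qquad\varphi\in H^1_0(D).
\end{equation}

\begin{proposition}\label{ends}
There are $0<\l_0<\l_1$ such that $\nu(v)=m$ for every $v\in\cP_{\l_1}$, and $\nu(v)>n$ for every $v\in\cP_{\l_0}$ which is stable in $\{0<z_1<\pi\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{bound}, applied to $v(y,\l z)$, the elements of $\cP_\l$ are bounded independently of $\l$. The function $w=v_{z_i}$ has mean zero in $z_i$, so
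\[
\l^2\int w^2\le\int|\nabla_\l w|^2=\int F'(v)w^2\le C\int w^2.
\]
Hence $w=0$ and $\nu(v)=m$ for large $\l$.

Now let $\l_h\to0$, and let $v_h\in\cP_{\l_h}$ be stable in $\{0<z_1<\pi\}$. It suffices to show that $\nu(v_h)\to\ell$ along a subsequence. The derivative $-\partial_{y_1}v_h$ is a positive solution of the linearized equation in $\{y_1>0\}$, so $v_h$ is stable there too. A subsequence of $W_h(y,z)=v_h(y,\l_hz)$ converges in $C^2_{loc}(\R^\ell)$ to a solution of $-\Delta W=F(W)$ with $W(0)\ge\theta$. Write $x=(y,z)$. The limit is even in each $x_i$, nonincreasing in $|x_i|$ and, by the symmetries, stable in each half-space $\{x_i>0\}$. By Lemma \ref{liou} it vanishes at infinity.

By monotonicity, $W_h\le\eta$ in the cell $Z_h=\R^m\times(-\pi/\l_h,\pi/\l_h)^j$ outside a fixed cube, and there $F(W_h)\le-c_0W_h$. The normal derivative of $W_h$ vanishes on $\partial Z_h$. Testing with $e^{\delta\min\{|x|,L\}}W_h$, for a small $\delta>0$, and letting $L\to\infty$, we get
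\[
\int_{Z_h}e^{\delta|x|}(|\nabla W_h|^2+W_h^2)\le C.
\]
Therefore $\nu(v_h)\to\int|\nabla W|^2/\int W_{x_1}^2$. As in \eqref{E}, $\int W_{x_i}^2$ is the same for all $i\le\ell$, so the limit is $\ell$.
\end{proof}

Next we write the periodic problem as a fixed point equation on a compact set. Split $F=f-g$, where
\[
f(u)=\int_0^u(F'+c_0)^+.
\]
Then $f,g\in C^1(\R)$, $f'\ge0$, $f=0$ on $(-\infty,\eta]$, $g(0)=0$ and $g'\ge c_0$.

For $\omega\in C_c(M)$ let $S_\l\omega$ be the solution of $-\Delta_\l v+g(v)=\omega$ which vanishes at infinity. It exists and decays exponentially because $\pm Ce^{-\delta\sqrt{1+|y|^2}}$ are a super- and a subsolution. It is unique by the maximum principle, so it has the symmetries of $\omega$. An even function of $z_i\in\T$ is nonincreasing on $[0,\pi]$ if and only if
\begin{equation}\label{refl}
\omega(z_i)\ge\omega(2\gamma-z_i)\qquad\hbox{whenever }0<\gamma<\pi,\ \ \gamma-\pi<z_i<\gamma.
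\end{equation}
This property passes to $S_\l\omega$, by the maximum principle in the slab $\gamma-\pi<z_i<\gamma$. Reflecting also in the hyperplanes $y_1=\gamma>0$, we see that $S_\l$ preserves ordered functions.

For $R\ge1$ let $\chi=\chi(|y|)$ be a smooth nonincreasing cut-off function, equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge R+1$. Let $v$ be a nonzero ordered solution of
\begin{equation}\label{tr}
v=S_\l\big(\chi(f(v)+\kappa)\big),\qquad\kappa\ge0.
\end{equation}
Lemma \ref{bound} gives $\kappa<\kappa_1$ and $v\le C$, independently of $\l$ and $R$. For a unit vector $e\in\R^m$, the function $\psi=-e\cdot\nabla_yv$ satisfies
\begin{equation}\label{psi}
-\Delta_\l\psi\ge\big(\chi f'(v)-g'(v)\big)\psi,\quad\psi>0\qquad\hbox{in }\{y\cdot e>0\}.
\end{equation}
The first inequality comes from differentiating the equation, and the second from the strong maximum principle.

\begin{lemma}\label{R}
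If $R$ is large and $\l\in[\l_0,\l_1]$, every nonzero ordered solution of \eqref{tr} with $\kappa=0$ satisfies $v\le\eta/2$ for $|y|\ge R$. In particular it belongs to $\cP_\l$.
\end{lemma}

\begin{proof}
Otherwise we let $R\to\infty$ and obtain a bounded ordered solution of $-\Delta_\l v=F(v)$ with $v(y,0)\ge\eta/2$ for all $y$. By \eqref{psi} and \eqref{pic} it is stable in $\{y_1>0\}$. Its limit as $y_1\to\infty$ is a nonzero solution which depends only on $z$ and is stable in $M$. This contradicts Lemma \ref{liou}.
\end{proof}

Fix such an $R$ and let $\Omega=\{|y|\le R+2\}\subset M$. Put $J=j+1$ if $\ell<N$, and $J=j$ if $\ell=N$. Let $\cC$ be the closed convex set of those $U\in C(\Omega)$ which are
\begin{itemize}
\item even in each $z_i$ and nonincreasing for $z_i\in[0,\pi]$;
\item even in $y_i$ for $i>J$;
\item invariant under the exchange of $(y_1,z_1)$ and $(y_2,z_2)$, if $j=2$.
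\end{itemize}
We cannot require radial symmetry in $y$, since it is lost in problem \eqref{1}. To control translations we set
\[
b(U)=\int_\Omega\chi Uy\in\R^m,\qquad T_\l^\kappa(U)=S_\l\big(\chi\,(f(U)+\kappa-b(U)\cdot y)\big)\big|_\Omega.
\]
The map $(\l,\kappa,U)\mapsto T_\l^\kappa(U)$ is completely continuous, and $T^\kappa_\l(\cC)\subset\cC$. We identify a fixed point with its extension to $M$ given by $S_\l$. The ordered fixed points are the ordered solutions of \eqref{tr}. So the triples $(\l,\kappa,v)$ with $\l\in[\l_0,\l_1]$, $\kappa\ge0$ and $v$ an ordered fixed point form a compact set $\Sigma$.

The next lemma takes the place of a nondegeneracy assumption.

\begin{lemma}\label{isol}
Let $v_h\in\cC$ be fixed points of $T_{\l_h}^{\kappa_h}$, with $\kappa_h\ge0$ and $(\l_h,\kappa_h,v_h)\to(\l,\kappa,v)\in\Sigma$. Then $v_h$ is ordered for large $h$.
\end{lemma}

\begin{proof}
The convergence is uniform on $M$ and holds in $C^2(\Omega)$. Suppose that, along a subsequence, $v_h$ is not radial in $y$. Then there are unit vectors $e_h\to e$ such that
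\[
w_h(y,z)=v_h(y,z)-v_h(y-2(y\cdot e_h)e_h,z)\not\equiv0.
\]
Since $\int\chi\,(y\cdot e_h)w_h=2b(v_h)\cdot e_h$, we have
\[
-\Delta_{\l_h}w_h-c_hw_h=-\chi\,(y\cdot e_h)\int_M\chi\,(y\cdot e_h)w_h,
\]
where $c_h\to c=\chi f'(v)-g'(v)$ uniformly and $c_h\le-c_0$ outside $\Omega$. Normalize $w_h$ in $L^2(M)$ and test with it. We find that $w_h$ is bounded in $H^1(M)$ and that $\int_\Omega w_h^2$ is bounded away from zero. A weak limit $w$ is therefore nonzero, odd across $\{y\cdot e=0\}$, and by lower semicontinuity
\[
\int_M\big(|\nabla_\l w|^2-cw^2\big)+\Big(\int_M\chi\,(y\cdot e)w\Big)^2\le0.
\]
If $v=0$ this is impossible, because $c\le-c_0$. If $v\ne0$, then \eqref{psi} and \eqref{pic} show that both terms vanish and that $w$ is a multiple of $\psi$. This is again impossible, since $\int\chi\,(y\cdot e)\psi>0$.

So, for large $h$, $v_h$ is radial in $y$, $b(v_h)=0$ and $v_h\ge0$. If $v=0$, then $f(v_h)=0$ and $v_h=S_{\l_h}(\kappa_h\chi)$ is ordered. If $v\ne0$, then \eqref{psi} and Hopf's lemma give $\partial_{|y|}v\le-\delta|y|$ in $\Omega$ for some $\delta>0$. By $C^2$ convergence $v_h$ is ordered in $\Omega$, and hence in $M$.
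\end{proof}

We use the fixed point index of compact maps on closed convex sets, with its additivity, homotopy and permanence properties, see \cite[Section 11]{A}. Let
\[
\Sigma_0=\{(\l,v):(\l,0,v)\in\Sigma,\ v\ne0\}.
\]
By Lemma \ref{R} its elements satisfy $v\in\cP_\l$ and $v(0)\ge\theta$, so it is compact. By Lemma \ref{isol} it has a bounded open neighborhood $\cO$ in $[\l_0,\l_1]\times\cC$ whose closure contains no other solution of $U=T^0_\l(U)$. We denote the slices of $\cO$ by $\cO_\l$.

\begin{proposition}\label{index}
${\rm ind}(T_\l^0,\cO_\l,\cC)=-1$ for every $\l\in[\l_0,\l_1]$.
\end{proposition}

\begin{proof}
The compact set $\Sigma$ is isolated from all other fixed points, and does not meet $\{\kappa=\kappa_1\}$. By homotopy invariance the ordered fixed points of $T_\l^0$ have total index $0$. It remains to check that $U=0$ has index $1$. For $\|U\|_\infty<\eta$ we have $f(U)=0$, and we use the homotopy $S_\l(-s\chi\,b(U)\cdot y)$, $0\le s\le1$. A fixed point $v$ satisfies $\int|\nabla_\l v|^2+g(v)v=-s|b(v)|^2$, so $v=0$. At $s=0$ the map is constant.
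\end{proof}

\section{Proof of the multiplicity result}\label{s4}

Put $d=N-\ell$, and let $d_i=1$ for $i\le j$, $d_{j+1}=d$, and $d_i=0$ for $j+1<i\le m$. Then $d_i>0$ exactly for $i\le J$, and $\sum d_i=N-m$. We write
\[
x=(x^1,\dots,x^m)\in\R^{d_1+1}\times\dots\times\R^{d_m+1}=\R^N.
\]
Let $s_i=|x^i|$ for $i\le J$ and $s_i=x^i$ for $i>J$. For $i\le j$ let $\phi_i$ be the polar angle of $x^i\in\R^2$.

Set $\sigma_*=d/(N-n)\in[0,1)$. If $d>0$, fix $0<\sigma_0<\sigma_*<\sigma_1<1$. If $d=0$, let $\sigma_0=\sigma_1=0$. For
\[
a=(\l,\sigma)\in Q=[\l_0,\l_1]\times[\sigma_0,\sigma_1]
\]
define a unit vector $\xi\in\R^m$ by $\xi_i=\sqrt{(1-\sigma)/j}$ for $i\le j$, $\xi_{j+1}=\sqrt\sigma$, and $\xi_i=0$ otherwise. For a large integer $k$ we introduce
\[
\e=\frac{\l\xi_1}k,\qquad y=\frac{s-\xi}\e,\qquad z_i=k\phi_i.
\]
On functions of $(y,z)$,
\begin{equation}\label{lap}
\e^2\Delta=\Delta_y+\sum_{i\le J}\frac{\e d_i}{s_i}\partial_{y_i}+\l^2\sum_{i\le j}\frac{\xi_i^2}{s_i^2}\partial_{z_i}^2,\qquad|x|=|\xi+\e y|,
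\end{equation}
and $dx$ becomes $c_\xi\,\e^m\prod_{i\le J}(s_i/\xi_i)^{d_i}\,dy\,dz$, where $c_\xi>0$ depends only on $\xi$.

A continuous $\omega$ supported in $\Omega$ is in this way a function on $\R^N$, for large $k$. We denote by $S_{k,a}\omega$ the solution of
\begin{equation}\label{Sk}
-\e^2\Delta u+|x|^\a g(u)=|x|^\a\omega\quad\hbox{in }\R^N,\qquad u\to0\quad\hbox{at infinity}.
\end{equation}

\begin{lemma}\label{S}
Let $k$ be large, $a\in Q$ and $\|\omega\|_\infty\le L$. Problem \eqref{Sk} has a unique solution. It is a function of $(y,z)$, and
\begin{equation}\label{dec}
|u|+\e|\nabla u|\le C_Le^{-\delta|y|},
\end{equation}
with $\delta>0$ and $C_L$ independent of $k,a,\omega$. If $\omega\in\cC$, then $u$ has the properties which define $\cC$ in all of $\R^N$. As $k\to\infty$, $S_{k,a}\omega-S_\l\omega\to0$ in $C^1_{loc}(M)$, uniformly in $a$ and $\omega$.
\end{lemma}

\begin{proof}
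Choose a smooth $D(x)$ which equals $|s-\xi|^2$ near $\{s=\xi\}$, is positive outside this set, is constant near the origin, and equals $|x|^2$ for large $|x|$. Uniformly in $a$, it is comparable to $|s-\xi|^2$, and $|\nabla D|^2\le CD$, $|\Delta D|\le C$. For $\varrho=\sqrt{1+D/\e^2}$ the functions $\e\nabla\varrho$ and $\e^2\Delta\varrho$ are uniformly bounded and vanish in a fixed ball around the origin. Hence, for small $\delta$,
\[
\e^2|\Delta e^{-\delta\varrho}|\le\tfrac12c_0|x|^\a e^{-\delta\varrho}.
\]
Since $\varrho$ is bounded on $\Omega$, the functions $\pm CLe^{-\delta\varrho}$ are a super- and a subsolution. This gives existence and the bound on $u$. Interior estimates on balls of radius $\e$, with $|x|\le1+\e|y|$, give the gradient bound with a smaller $\delta$.

Uniqueness follows from the maximum principle, and implies the symmetries. Property \eqref{refl} passes from $\omega$ to $u$ by the maximum principle in the wedge $\gamma-\pi<k\phi_i<\gamma$, on whose boundary $u$ agrees with its reflection.

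Finally let $k\to\infty$, $a_k\to a$, and $\omega_k\to\omega$ weakly$^*$ in $L^\infty$. By \eqref{lap}, \eqref{dec} and elliptic estimates, both $S_{k,a_k}\omega_k$ and $S_{\l_k}\omega_k$ converge in $C^1_{loc}$ to the unique decaying solution of $-\Delta_\l v+g(v)=\omega$. This proves the last assertion.
\end{proof}

For $0\le\tau\le k^{-2}$ we define the completely continuous map $T_{k,\tau}:Q\times\cC\to\cC$ by
\[
T_{k,\tau}(a,U)=S_{k,a}\big(\chi\,(f(U)+\tau\zeta-b(U)\cdot y)\big)\big|_\Omega,\qquad\zeta=\sum_{i\le j}\cos z_i.
\]
The term $\tau\zeta$ serves to exclude the profiles independent of $z$ at $\l=\l_0$. Let
\[
\cO'=\{(a,U)\in Q\times\cC:(\l,U)\in\cO\}.
\]
By Lemma \ref{S}, $T_{k,\tau}(a,U)-T^0_\l(U)\to0$ uniformly on $\overline{\cO'}$ as $k\to\infty$.

We need a fixed point with $b(U)=0$. For $U\in\cC$ we have $b_1=b_j$, and $b_i=0$ for $i>J$. Hence $b=0$ if and only if $B=(B_1,B_2)$ vanishes, where
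\[
B_1=-\xi\cdot b,\qquad B_2=\xi_{j+1}b_{j+1}-\frac{\a\sigma}{2\beta}\,\xi\cdot b.
\]
If $d=0$, then $B_2\equiv0$.

\begin{lemma}\label{bal}
Let $k\to\infty$ along a sequence, $0\le\tau_k\le k^{-2}$, and let $(a_k,U_k)\in\overline{\cO'}$ satisfy $U_k=T_{k,\tau_k}(a_k,U_k)$. Up to a subsequence $(a_k,U_k)\to(\l,\sigma,v)$ with $(\l,v)\in\Sigma_0$, and the following hold.
\begin{enumerate}[(i)]
\item For large $k$ the extension $u$ of $U_k$ given by $S_{k,a_k}$ solves
\begin{equation}\label{eqk}
-\e^2\Delta u=|x|^\a\big(F(u)+\chi\,(\tau_k\zeta-b(U_k)\cdot y)\big)\qquad\hbox{in }\R^N.
\end{equation}
\item If all $\tau_k>0$, then $v$ is stable in $\{0<z_1<\pi\}$.
\item There is $c>0$ such that
\[
\e^{-1}B(a_k,U_k)\to c\,\big(\beta(n-\nu(v)),\ (N-n)(\sigma-\sigma_*)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{S} a subsequence of the extensions converges in $C^1_{loc}(M)$ to a fixed point $v$ of $T_\l^0$, and $(\l,v)\in\Sigma_0$ by the choice of $\cO$. By Lemma \ref{R} and \eqref{dec}, $u\le\eta$ for $|y|\ge R$ and large $k$. So $\chi f(u)=f(u)$, which is (i).

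In the wedge $0<k\phi_1<\pi$ the function $\psi=-\partial_{\phi_1}u$ is nonnegative and solves
\[
-\e^2\Delta\psi-|x|^\a F'(u)\psi=k\tau_k|x|^\a\chi\sin z_1.
\]
If $\tau_k>0$, then $\psi>0$ by the strong maximum principle. By Picone's inequality, $\int\e^2|\nabla\varphi|^2-|x|^\a F'(u)\varphi^2\ge0$ for all test functions in the wedge. We take a fixed $\varphi(y,z)$ with compact support in $\{0<z_1<\pi\}$, divide by the volume factor and let $k\to\infty$. This gives (ii).

To prove (iii), let $i\le J$ and test \eqref{eqk} with $x^i\cdot\nabla_{x^i}u=\e^{-1}s_iu_{y_i}$. Writing $b=b(U_k)$, we obtain
\begin{align*}
\frac1\e\int|x|^\a\chi\,(\tau_k\zeta-b\cdot y)s_iu_{y_i}\,dx
={}&\int\e^2|\nabla_{x^i}u|^2dx+\a\int|x|^{\a-2}s_i^2G(u)\,dx\\
&-(d_i+1)\int\Big(\frac{\e^2}2|\nabla u|^2-|x|^\a G(u)\Big)dx.
\end{align*}
Divide by $c_\xi\e^m$. Since $v$ is radial in $y$, the left side becomes
\[
\e^{-1}\big(A\xi_ib_i+o(|b|)+O(\tau_k)\big),\qquad A=-\int_M\chi\,y_1v_{y_1}>0.
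\]
On the right side we pass to the limit by \eqref{dec}. Write $E=E(v)$, $\nu=\nu(v)$, $K_i=\l^2\int v_{z_i}^2$ for $i\le j$, and $K_{j+1}=0$. By \eqref{E} and \eqref{nu}, $\int G(v)=(\nu-2)E/2$ and $\sum K_i=(\nu-m)E$. As $\tau_k=o(\e)$ and $\xi_i$ is bounded away from zero for $i\le J$, we find first that $b=O(\e)$, and then that
\[
\e^{-1}A\xi_ib_i\to K_i-d_iE+\frac\a2\,\xi_i^2(\nu-2)E.
\]
Summing over $i\le J$ gives
\[
\e^{-1}A\,\xi\cdot b\to\Big(\nu-N+\frac\a2(\nu-2)\Big)E=\beta(\nu-n)E.
\]
If $d>0$, it follows that
\[
\e^{-1}AB_2\to\Big(\frac\a2(n-2)\sigma-d\Big)E=(N-n)(\sigma-\sigma_*)E.
\]
Thus (iii) holds with $c=E/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Lemma \ref{bal} and Proposition \ref{ends} show, by contradiction, that for all large $k$ and all $0<\tau\le k^{-2}$ every solution of $U=T_{k,\tau}(a,U)$ in $\overline{\cO'}$ satisfies
\begin{equation}\label{faces}
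\begin{array}{lll}
B_1<0\ \hbox{ if }\l=\l_0,\quad&B_1>0\ \hbox{ if }\l=\l_1,&\\
B_2<0\ \hbox{ if }\sigma=\sigma_0,&B_2>0\ \hbox{ if }\sigma=\sigma_1&(\hbox{when }d>0).
\end{array}
\end{equation}
Let $\Pi$ be the nearest point projection of $\R^2$ onto $Q$, and consider the map of $Q\times\cC$ into itself
\[
(a,U)\mapsto\big(\Pi(a-B(a,U)),\ T_{k,\tau}(a,U)\big).
\]
By compactness, $\|U-T_\l^0(U)\|_\infty$ is bounded away from zero on the relative boundary of $\cO'$. Fix $a^0\in Q$. For large $k$, the linear homotopy from our map to $(a,U)\mapsto(a^0,T_\l^0(U))$ has therefore no fixed point on that boundary. By permanence and Proposition \ref{index}, the index on $\cO'$ is $-1$, and there is a fixed point $(a,U)$.

The equation $a=\Pi(a-B)$ means that $B_i\ge0$ if $a_i$ is at its lower endpoint, $B_i\le0$ if it is at its upper endpoint, and $B_i=0$ otherwise (only $i=1$ matters if $d=0$). By \eqref{faces}, $B=0$ and so $b(U)=0$.

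Now let $\tau\to0$ with $k$ fixed. We obtain $(a_k,U_k)\in\overline{\cO'}$ with $U_k=T_{k,0}(a_k,U_k)$ and $b(U_k)=0$. By Lemma \ref{bal}, for large $k$ the extension $u$ solves $-\e^2\Delta u=|x|^\a F(u)$. It is nonzero, and it is positive since $u=S_{k,a_k}(\chi f(U_k))$. Every limit profile has $\nu(v)=n>m$, so it depends on $z$. Thus $u$ is nonradial for large $k$. By \eqref{dec} and the compactness of $\Sigma_0$, $\int|\nabla u|^2$ is comparable to $\e^{m-2}$. Therefore
\[
u_k(x)=u(\e^{1/\beta}x)
\]
solves \eqref{1}, and $\int|\nabla u_k|^2=\e^{2-n}\int|\nabla u|^2$ is comparable to $k^{n-m}$.

It remains to find one nonradial solution when $\a=2(N-3)>0$. If $N\ge5$, then $\a>2$ and part (ii) applies. If $N=4$, then $\a=2$, $n=3$ and $p<3$. So \eqref{ode} has a positive solution by \cite[Theorem 1]{BL}, and Proposition \ref{vert} applies with $P=x_1^2+x_2^2-x_3^2-x_4^2$.
\end{proof}

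\section{Proof of the existence result for $\a>2$}\label{s5}

Here we assume only \eqref{F0} and \eqref{F1}, with $p<p_\a$. The constants $c_0,\eta$ are as before. Put $q=p_\a+1=\frac{2(N+\a)}{N-2}$, $d\mu=|x|^\a dx$ and $H=D^{1,2}(\R^N)\cap L^2(\mu)$. Let $r=|x|$ and $\vartheta=\arcsin(|x_N|/r)$. We denote by $\cK$ the closed convex cone of the nonnegative $u=u(r,\vartheta)\in H$ which are nonincreasing in $\vartheta\in[0,\pi/2]$. The first inequality below is also proved in \cite{GG}.

\begin{lemma}\label{sob}
For $u\in\cK$ and $\rho>0$,
\[
\int u^qd\mu\le C\|\nabla u\|_2^q,\qquad\int_{|x|>\rho}u^4d\mu\le C\rho^{2-N}\|\nabla u\|_2^2\int u^2d\mu.
\]
\end{lemma}

\begin{proof}
Let $A_\rho=\{\rho<r<2\rho\}$ and $e_\rho=\int_{A_\rho}(|\nabla u|^2+u^2/r^2)\,dx$. By monotonicity, the integral of a power of $u$ on $A_1$ is controlled by its integral on the planar rectangle $1<r<2$, $0<\vartheta<\pi/4$. There we use the two-dimensional inequalities $\|u\|_q\le C\|u\|_{H^1}$ and $\|u\|_4^2\le C\|u\|_{H^1}\|u\|_2$. After scaling they give
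\[
\int_{A_\rho}u^qd\mu\le Ce_\rho^{q/2},\qquad\int_{A_\rho}u^4d\mu\le C\rho^{2-N}e_\rho\int_{A_\rho}u^2d\mu.
\]
Sum over dyadic annuli and use Hardy's inequality.
\end{proof}

\begin{lemma}\label{inv}
Let $c>0$, and let $\omega=\omega(r,\vartheta)\in L^2(\mu)$ be nonnegative and nonincreasing in $\vartheta$. Then the solution $v\in H$ of $-\Delta v+c|x|^\a v=|x|^\a\omega$ belongs to $\cK$.
\end{lemma}

\begin{proof}
By approximation we may take $\omega\in C_c^\infty(\R^N\setminus\{0\})$. Then $v=v(r,\vartheta)\ge0$ is of class $C^2$, smooth away from the origin, and decays exponentially with its gradient. In $\{0<\vartheta<\pi/2\}$ the function $w=v_\vartheta$ satisfies
\[
-\Delta w+\frac{N-2}{r^2\cos^2\vartheta}\,w+cr^\a w=r^\a\omega_\vartheta\le0.
\]
It vanishes on the boundary and at infinity, so $w\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
\emph{Step 1: minimization.} Let
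\[
\Lambda=\inf\Big\{\|\nabla u\|_2^2:\ u\in\cK,\ \int G(u)\,d\mu=1\Big\}.
\]
The set is not empty. Indeed, take $s$ as in \eqref{F1} and a radial function equal to $s$ on a large ball, cut off in a shell of width one; then dilate it. Dilations also show that
\[
\Phi(v):=\|\nabla v\|_2^2-\Lambda\Big(\int G(v)\,d\mu\Big)_+^{2/q}\ge0\qquad\hbox{for all }v\in\cK.
\]
The function $\Gamma(u)=G(u)+c_0u^2/2$ satisfies $\Gamma^+(u)\le Cu^{p+1}\mathbf 1_{\{u>\eta\}}\le Cu^q$. Along a minimizing sequence,
\[
1+\frac{c_0}2\int u_h^2\,d\mu+\int\Gamma^-(u_h)\,d\mu=\int\Gamma^+(u_h)\,d\mu\le C\|\nabla u_h\|_2^q.
\]
So $\Lambda>0$, and a subsequence converges to some $u\in\cK$, weakly in $H$ and almost everywhere. By Lemma \ref{sob}, $\Gamma^+(u_h)$ is bounded in $L^{q/(p+1)}(\mu)$, where $q>p+1$, and $\mu\{u_h>\eta,\ |x|>\rho\}\le C\rho^{2-N}$. By Vitali's theorem $\Gamma^+(u_h)\to\Gamma^+(u)$ in $L^1(\mu)$. Fatou's lemma then gives $\int G(u)\,d\mu\ge1$, and so $\Phi(u)=0$.

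Every dilate of $u$ is also a zero of $\Phi$. We replace $u$ by the one for which $\Lambda(\int G(u)\,d\mu)^{2/q-1}=q$. Differentiating $\Phi$, we get
\begin{equation}\label{vi}
\int\nabla u\cdot\nabla\varphi\,dx\ge\int F(u)\varphi\,d\mu\qquad\hbox{if }u+s\varphi\in\cK\hbox{ for small }s>0.
\end{equation}

\emph{Step 2: $u$ is bounded.} Let $u_L=\min\{u,L\}$ and $\gamma>0$. Nondecreasing Lipschitz functions which vanish at $0$ preserve $\cK$ under composition. So $w=uu_L^\gamma\in\cK$, and $\varphi=-uu_L^{2\gamma}$ is allowed in \eqref{vi}. Since $F(u)\le Cu^p$, Lemma \ref{sob} and H\"older's inequality give
\[
\|w\|_{L^q(\mu)}^2\le C(1+\gamma)^2\int u^{p-1}w^2d\mu\le C(1+\gamma)^2\|w\|_{L^{q_1}(\mu)}^2,\qquad q_1=\frac{2q}{q-p+1}<q.
\]
Let $L\to\infty$ and iterate with $1+\gamma=(q/q_1)^i$, $i\ge1$. This is Moser's iteration, and it yields $u\in L^\infty$.

\emph{Step 3: $u$ solves \eqref{1}.} Choose $c>0$ such that $F(s)+cs$ is nondecreasing on $[0,\sup u]$. Let $v\in\cK$ be given by Lemma \ref{inv} with $\omega=F(u)+cu$. Then \eqref{vi} with $\varphi=v-u$ reads
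\[
\int|\nabla(v-u)|^2dx+c\int(v-u)^2d\mu\le0.
\]
So $u=v$ is a classical solution of the equation, positive by the strong maximum principle.

The maximum of $u$ on $\{r=\rho\}$ is attained on the whole equator $\vartheta=0$, and $|\nabla u|\le Cr^{\a/2}$ for $r\ge1$ by interior estimates. If this maximum is at least $\delta$ and $\rho$ is large, then $u\ge\delta/2$ on a tube of radius $c_\delta\rho^{-\a/2}$ around the equator. The $\mu$-measure of the tube is of order $\rho^{N-2}$. Since $u\in L^2(\mu)$, it follows that $u\to0$ at infinity.

\emph{Step 4: $u$ is not radial.} Suppose that $u=V(t)$, and let
\[
I(\psi)=\int_0^\infty t^{n-1}\Big(\psi'^2-F'(V)\psi^2+\frac{2N}{\beta^2t^2}\psi^2\Big)dt.
\]
Differentiate \eqref{ode} and test with $V'$, which is $O(t)$ at $0$ and decays exponentially. This gives
\[
I(|V'|)=\Big(\frac{2N}{\beta^2}-(n-1)\Big)\int_0^\infty t^{n-3}V'^2dt<0,
\]
because $\beta^2(n-1)=\beta(N-2+\beta)>2N$ for $\a>2$. By density $I(\psi)<0$ for some $0\le\psi\in C_c^\infty(0,\infty)$. Put $\varphi=\psi(t)(1-N\sin^2\vartheta)$. The angular factor is decreasing in $\vartheta$, so $u+s\varphi\in\cK$ for small $s>0$. It is also a spherical harmonic with eigenvalue $2N$, and has mean zero. Hence
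\[
\Phi(u+s\varphi)=s^2\int\big(|\nabla\varphi|^2-|x|^\a F'(u)\varphi^2\big)dx+o(s^2)=Cs^2I(\psi)+o(s^2)
\]
with $C>0$. This contradicts $\Phi\ge0$.
\end{proof}

\section{Appendix}

Both lemmas assume \eqref{F0} and \eqref{F2}, with $p<\frac{\ell+2}{\ell-2}$.

\begin{lemma}\label{bound}
There are $\kappa_1,C>0$ with the following property. Let $\kappa\ge0$, and let $W\ge0$ solve $-\Delta W=F(W)+\kappa$ in the closed unit ball of $\R^\ell$ and attain its maximum at the origin. Then $\kappa<\kappa_1$ and $W(0)\le C$.
\end{lemma}

\begin{proof}
Let $\Lambda_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of the ball. Choose $\kappa_1$ so that $F(s)+\kappa_1>\Lambda_1s$ for all $s\ge0$. Since $\int(F(W)+\kappa)\varphi_1\le\Lambda_1\int W\varphi_1$, we have $\kappa<\kappa_1$.

If $L_h=W_h(0)\to\infty$, a subsequence of $L_h^{-1}W_h(L_h^{(1-p)/2}x)$ converges to a positive solution of $-\Delta W=cW^p$ in $\R^\ell$, with $c>0$. By the theorem of Gidas and Spruck \cite{GS} no such solution exists for $1<p<\frac{\ell+2}{\ell-2}$.
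\end{proof}

\begin{lemma}\label{liou}
\begin{enumerate}[(i)]
\item A nonnegative solution of $-\Delta_\l W=F(W)$ which depends only on $z$ and is stable in $M$ is zero.
\item Let $W\ge0$ be a bounded solution of $-\Delta W=F(W)$ in $\R^r$, even in each $x_i$ and nonincreasing in $|x_i|$. If $W$ is stable in each half-space $\{x_i>0\}$, it vanishes at infinity. If it is stable in $\R^r$, it is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three remarks. First, if a stable solution does not depend on some Euclidean variables, wide cut-off functions show that it is stable as a function of the remaining ones. Second, the only stable nonnegative constant solution is $0$, because $F'(\theta)>0$. Third, let $W$ be stable on a torus or on $\R^r$, and let a partial derivative $w$ of $W$ belong to $H^1$ and vanish somewhere. Then $w$ and $|w|$ minimize the nonnegative quadratic form. So $|w|$ solves the linearized equation, and $w\equiv0$ by the strong maximum principle.

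These remarks prove (i). We prove (ii) by induction on $r$, the case $r=0$ being that of the constants. If $W$ is stable in $\{x_i>0\}$, its limit as $x_i\to\infty$ is a stable solution in $\R^{r-1}$, hence zero. If this holds for every $i$, then $W\to0$ at infinity by monotonicity, and the decay is exponential by \eqref{F0}. If moreover $W$ is stable in $\R^r$, the third remark gives $W_{x_1}\equiv0$, and so $W\equiv0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A.~L.~Amadori, F.~Gladiali, \emph{A nonradial bifurcation result with applications to supercritical problems}, arXiv:1502.07955.
\bibitem{A} H.~Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.
\bibitem{BL} H.~Berestycki, P.-L.~Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{BCNW} A.~Boscaggin, F.~Colasuonno, B.~Noris, T.~Weth, \emph{A supercritical elliptic equation in the annulus}, arXiv:2102.07141.
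\bibitem{CR} T.~E.~Cecil, P.~J.~Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.
\bibitem{CM} C.~Cowan, A.~Moameni, \emph{On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions}, arXiv:2206.12752.
\bibitem{D} E.~N.~Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 535--563.
\bibitem{dPF} M.~del Pino, P.~Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.
\bibitem{GS} B.~Gidas, J.~Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.
\bibitem{GG} F.~Gladiali, M.~Grossi, \emph{The H\'enon equation beyond the critical Sobolev exponent}, arXiv:2610.39976.
\bibitem{GGN} F.~Gladiali, M.~Grossi, S.~L.~N.~Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. 249 (2013), 1--36.
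\bibitem{Le} P.~Le, \emph{Nonradial entire solutions of the critical H\'enon equation for every $\a>2$}, arXiv:2611.02420.
\bibitem{PS} F.~Pacella, P.~N.~Srikanth, \emph{A reduction method for semilinear elliptic equations and solutions concentrating on spheres}, J. Funct. Anal. 266 (2014), 6456--6472.
\bibitem{WY} J.~Wei, S.~Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations 37 (2010), 423--439.
\end{thebibliography}
\end{document}
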